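\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Short Proof of the Stability of Stratified Couette Flow in the Boussinesq System on the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Arbon's theorem on enhanced dissipation, Taylor dispersion, and inviscid damping near stably stratified Couette flow on $\R^2$ with Richardson number $R>1/4$. The solution is constructed by contraction, from a bound on a $2\times2$ linear ODE, a pointwise bound on the nonlinearity, and one convolution inequality. No hypocoercive functional or frequency decomposition is used. The argument also relaxes the size of the perturbation from $\mu^{1/2+\delta_*}$ to $\mu^{1/2}(\log(e/\mu))^{-1/2}$, where $\mu$ is the effective dissipation. We show separately that the prefactor $2$ in the original statement has to be read as a constant depending on $R$.
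\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Boussinesq system on $\R^2$ with viscosity $\nu$ and diffusivity $\kappa$:
\[
\begin{cases}
\partial_t v+v\cdot\nabla v-\nu\Delta v+\nabla P=-\rho\,\mathfrak g\,e_2,\qquad \nabla\cdot v=0,\\
\partial_t\rho+v\cdot\nabla\rho-\kappa\Delta\rho=0.
\end{cases}
\]
The unknowns are the velocity $v$, the density $\rho$, and the pressure $P$, and $-\mathfrak g e_2$ is the acceleration of gravity. For $b>0$, the steady state $v=(y,0)$, $\rho=1-by$ is called \emph{stably stratified Couette flow}. Its Richardson number is $R=b\mathfrak g$. Write $v=(y,0)+u$ and $\rho=1-by+b\theta$, and put $\omega=\nabla^\perp\cdot u$ with $\nabla^\perp=(-\partial_y,\partial_x)$. The perturbation solves
\begin{equation}\label{system}
\begin{cases}
\partial_t\omega+y\partial_x\omega+u\cdot\nabla\omega=\nu\Delta\omega-R\partial_x\theta,\\
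\partial_t\theta+y\partial_x\theta+u\cdot\nabla\theta=\kappa\Delta\theta+u^2,\\
u=(u^1,u^2)=\nabla^\perp\Delta^{-1}\omega,\qquad (\omega,\theta)|_{t=0}=(\omega_{in},\theta_{in}).
\end{cases}
\end{equation}
Our standing assumptions are
\begin{equation}\label{mu}
R>\frac14,\qquad \nu,\kappa\in(0,1),\qquad \mu\coloneqq\min\{\nu,\kappa\}-\frac{\nu+\kappa}{4\sqrt R}>0 .
\end{equation}
The parameter $\mu$ comes from \cite{CZDZ}. The \emph{stability threshold} problem asks for which exponents $\gamma$ a perturbation of size $\mu^\gamma$ remains small and shares the decay of the linearized flow. Three kinds of decay are of interest.

\emph{Enhanced dissipation} is the decay of the horizontal frequency $k$ at the rate $\mu^{1/3}|k|^{2/3}$, which goes back to Kelvin \cite{Kelvin}. For \eqref{system} on $\mathbb T\times\R$, it was proved with $\gamma=1/2$ by Zhai and Zhao \cite{ZZ} and by Ren and Wei \cite{RW1}, and with $\gamma=1/3$ by Knobel \cite{Knobel} and by Ren and Wei \cite{RW2}.

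\emph{Taylor dispersion} is decay at the rate $k^2/\nu$ for very small $k$, and so is absent in the periodic setting. Coti Zelati and Gallay \cite{CZG} captured both rates for passive scalars by hypocoercivity, and Arbon and Bedrossian \cite{AB} did so for the Navier--Stokes equations on unbounded domains. On the plane, Li, Liu, and Zhao \cite{LLZ} used Fourier multipliers instead and kept the enhanced rate at low frequencies. See \cite{CWY} for an extension to the Boussinesq system without background stratification.

\emph{Inviscid damping} is the algebraic decay of the velocity caused by mixing. In the linearized inviscid problem, $u^1$ and $\theta$ decay like $t^{-1/2}$ and $u^2$ like $t^{-3/2}$, while $\omega$ and $\nabla\theta$ grow like $t^{1/2}$ \cite{YL,BCZD}. The nonlinear inviscid problem is treated in \cite{BBCZD}.

Arbon \cite{Arbon} established all three effects for \eqref{system} on $\R^2$, for every $\gamma>1/2$. That proof is the only one we know. It builds a hypocoercive energy with seven dissipation terms and estimates the nonlinearity in several dozen cases. Our purpose is to give a simpler one.

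Write $|a,a'|=(a^2+a'^2)^{1/2}$ and $\br{\cdot}=(1+|\cdot|^2)^{1/2}$, and set
\[
A(k)\coloneqq\br{k/\mu}^{-1/3},\qquad \lambda(k)\coloneqq\mu^{1/3}|k|^{2/3},\qquad L\coloneqq\log(e/\mu).
\]
With $\hat g(k,\xi)$ the unitary Fourier transform of $g(x,y)$, define for $t\ge0$
\[
\|g\|_{V(t)}\coloneqq\sum_{j=0}^1\Big\|\br{k,\xi+kt}^n\,|k,\xi+kt|^{-1/2}\,\br{k}^{m+1/2}\,\br{c\lambda(k)t}^J\,(A(k)\xi)^j\,\hat g\Big\|_{L^2_{k,\xi}} .
\]
By a solution we mean a pair for which $\hat u,\hat\theta$ are bounded in $L^1$ on bounded time intervals and \eqref{system} holds in the Duhamel form of Section \ref{variables}. This class contains the strong solutions with $(u,\theta)\in C_tH^s$, $s>1$.

\begin{theorem}\label{main}
Let $R>1/4$, $m>0$, and $n,J\ge0$. There is $\delta=\delta(n,m,J,R)>0$ such that the following holds for all $\nu,\kappa$ as in \eqref{mu} and all $c\in[0,1]$. If
\[
\zeta\coloneqq\|\omega_{in}\|_{V(0)}+\sqrt R\,\|\nabla\theta_{in}\|_{V(0)}\le\delta\mu^{1/2}L^{-1/2},
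\]
then \eqref{system} has a unique global solution, and for every $t\ge0$,
\begin{equation}\label{estimates}
\begin{aligned}
\|\omega\|_{V(t)}+\sqrt R\,\|\nabla\theta\|_{V(t)}&\le C\br{t}^{1/2}\zeta,\\
\|\partial_xu^1\|_{V(t)}+\sqrt R\,\|\partial_x\theta\|_{V(t)}&\le C\br{t}^{-1/2}\zeta,\\
\big\|\partial_x|\partial_x,\partial_y+t\partial_x|^{-1}\partial_xu^2\big\|_{V(t)}&\le C\br{t}^{-3/2}\zeta,\\
\Big(\int_0^t\br{\tau}\,\|\partial_xu^2\|_{V(\tau)}^2\,d\tau\Big)^{1/2}&\le C\zeta .
\end{aligned}
\end{equation}
The constant $C$ depends only on $R$ and an upper bound for $cJ$. In particular, it depends only on $R$ when $cJ\le1$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{Arbon} (Theorem 1.1 there), with its prefactor corrected as in Remark \ref{two}. That theorem assumes $m>1/2$, $J\ge1$, and $\max\{\nu,\kappa\}/\min\{\nu,\kappa\}\le4\sqrt R-1-\epsilon$, which implies $\mu>0$. It also assumes $\zeta\lesssim\mu^{1/2+\delta_*}$ with $\delta_*>0$, and $\mu^{\delta_*}\lesssim_{\delta_*}L^{-1/2}$. Its initial norm is our $V(0)$. Its norm at time $t$ is at most ours, because for $|k|\le\mu$ it uses the Taylor rate $k^2/\nu\le k^2/\mu\le\lambda(k)$ in place of $\lambda(k)$. We do not consider the alternate theorem of \cite{Arbon}, which involves different norms.
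\end{remark}

\begin{remark}\label{two}
The first three lines of \eqref{estimates} are stated in \cite{Arbon} with $C=2$, although Section 2.4 there derives them only up to implicit constants. The value $2$ cannot be kept. Proposition \ref{constant} shows that it fails for every $R>1/4$, and that $C$ must tend to infinity as $R\downarrow1/4$.
\end{remark}

Several ingredients are borrowed. The symmetrized variables and the quadratic form of Section \ref{linear} are due to Bianchini, Coti Zelati, and Dolce \cite{BCZD}, and dissipation is included as in \cite{CZDZ,Arbon}. Ren and Wei \cite{RW1,RW2} measure half a derivative of $(u,\theta)$ in the velocity formulation, as we do. Combining viscous dissipation with time-integrated inviscid damping to reach $\gamma=1/2$ is familiar from \cite{BVW,AB,Arbon}. The fixed point scheme is that of Fujita and Kato \cite{FK}; Duhamel's formula was used for Couette flow on the plane in \cite{WW}, with $\gamma=3/4$.

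The simplification comes from three observations. First, Kelvin's decay factor absorbs the weights $\br{c\lambda t}^J$ and $A(k)\xi$, so hypocoercivity is unnecessary. Second, in divergence form the whole nonlinearity obeys one pointwise bound in which no weight appears. Third, the weights define a convolution algebra. Section \ref{outline} reduces Theorem \ref{main} to a linear and a bilinear estimate, which are proved in Sections \ref{linear} and \ref{nonlinear}. Section \ref{discussion} justifies Remark \ref{two} and is not needed for the proof. The routine uniqueness argument is in the Appendix.

\section{Outline}\label{outline}

We deduce Theorem \ref{main} from a single bound on the Fourier side, Theorem \ref{fourier}.

\subsection{Symmetrized Variables and Characteristics}\label{variables}

Let $r=|k,\xi|$ and $s=\xi/r$. Our unknown is $F\coloneqq(r^{-1}\hat\omega,\ i\sqrt R\,\hat\theta)$, which satisfies
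\begin{equation}\label{biot}
|F|^2=|\hat u|^2+R|\hat\theta|^2,\qquad |\widehat{u^2}|\le\frac{|k|}{r}|F| .
\end{equation}
The symmetrized variables are $(Z,Q)\coloneqq r^{1/2}F$. The operator $\partial_t+y\partial_x$ becomes differentiation along the \emph{characteristics} $\xi=\eta-kt$, with $(k,\eta)$ fixed. We ignore the null set $k=0$. Along a characteristic $\dot r=-ks$, so \eqref{system} reads
\begin{equation}\label{ode}
\frac{d}{dt}\begin{pmatrix}Z\\Q\end{pmatrix}
=\frac kr\begin{pmatrix}s/2&-\sqrt R\\ \sqrt R&-s/2\end{pmatrix}\begin{pmatrix}Z\\Q\end{pmatrix}
-r^2\begin{pmatrix}\nu Z\\ \kappa Q\end{pmatrix}+r^{1/2}G
\end{equation}
with $G=N(F,F)$. Here, if $F$ and $F'$ correspond to $(u,\theta)$ and $(u',\theta')$,
\begin{equation}\label{defN}
N(F,F')\coloneqq-\Big(r^{-1}\big[\nabla^\perp\cdot\big(\partial_x(u^1u')+\partial_y(u^2u')\big)\big]^\wedge,\ \ i\sqrt R\,\big[\partial_x(u^1\theta')+\partial_y(u^2\theta')\big]^\wedge\Big).
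\end{equation}
We have used $\nabla\cdot u=0$ and $u\cdot\nabla\omega=\nabla^\perp\cdot(u\cdot\nabla u)$.

Let $S(t,\tau)$ be the propagator of \eqref{ode} with $G=0$. Given data $F_{in}$ and a force $G$, define $F=\mathcal S(F_{in},G)$ on almost every characteristic by
\begin{equation}\label{duhamel}
(r^{1/2}F)(t)=S(t,0)\,r(0)^{1/2}F_{in}+\int_0^tS(t,\tau)\,(r^{1/2}G)(\tau)\,d\tau .
\end{equation}
The Duhamel form of \eqref{system} is $F=\mathcal S(F_{in},N(F,F))$. We solve it using the symbols
\[
w\coloneqq\br{k}^{m+1/2}r^{1/2}\big(1+A(k)|\xi|\big),\qquad
W\coloneqq\br{k,\xi+kt}^n\br{c\lambda(k)t}^J\,w,\qquad
\sigma\coloneqq\Big(\mu r^2+\frac{k^2}{r^2}\Big)^{1/2}.
\]
Let $\X$ be the Banach space of functions $F$ with $WF\in C([0,\infty);L^2)$ and
\[
\|F\|_\X\coloneqq\sup_{t\ge0}\|WF\|_{L^2}+\|\sigma WF\|_{L^2_tL^2}<\infty .
\]

\begin{theorem}\label{fourier}
Under the hypotheses of Theorem \ref{main}, the equation $F=\mathcal S(F_{in},N(F,F))$ has a solution with $\|F\|_\X\le2K\zeta$, where $K$ is the constant of Proposition \ref{linprop}.
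\end{theorem}

\subsection{Outline of the Linearized Problem}

The linear flow satisfies the energy estimate of a heat equation with symbol $\sigma^2$.

\begin{proposition}\label{linprop}
There is $K=K(R,cJ)$, nondecreasing in $cJ$, such that
\[
\|\mathcal S(F_{in},G)\|_\X\le K\big(\|W(0)F_{in}\|_{L^2}+\|\sigma^{-1}WG\|_{L^2_tL^2}\big).
\]
\end{proposition}

\subsection{Outline of the Nonlinear Problem}

The matching bound on the nonlinearity is the following.

\begin{lemma}\label{bilinear}
With $B=C(n,m,J)\,\mu^{-1/2}L^{1/2}$, we have
\[
\|\sigma^{-1}WN(F,F')\|_{L^2_tL^2}\le B\,\|F\|_\X\|F'\|_\X .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{fourier}]
The triangle inequality gives $\|W(0)F_{in}\|_{L^2}\le\zeta$. Since $K\le K(R,J)$, we can choose $\delta(n,m,J,R)$ so that $8K^2B\zeta\le1$. On the ball $\|F\|_\X\le2K\zeta$, the map $F\mapsto\mathcal S(F_{in},N(F,F))$ is bounded by $K\zeta+4K^3B\zeta^2\le2K\zeta$, and its Lipschitz constant is at most $4K^2B\zeta\le1/2$. It therefore has a fixed point in this ball. The map preserves real-valuedness of $(\omega,\theta)$, so real data give a real solution.
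\end{proof}

\subsection{Proof of Main Theorem}\label{proofmain}

Let $F$ be given by Theorem \ref{fourier}. The Appendix shows that it lies in our solution class and is unique there. Put $r_0=|k,\xi+kt|$. By the definition of $W$,
\[
\|g\|_{V(t)}\le\sqrt2\,\big\|W(rr_0)^{-1/2}\hat g\big\|_{L^2}.
\]
We have $r\le(1+t)r_0$. The vectors $(k,\xi)$ and $(k,\xi+kt)$ have length at least $|k|$ and determinant $k^2t$, so $rr_0\ge k^2\max\{1,t\}$. Hence
\[
(r/r_0)^{1/2}\le2^{1/4}\br{t}^{1/2},\qquad q\coloneqq|k|(rr_0)^{-1/2}\le2^{1/4}\br{t}^{-1/2}.
\]
By \eqref{biot} and $|k|/r\le\sigma$,
\[
(rr_0)^{-1/2}|\hat g|\le
\begin{cases}
(r/r_0)^{1/2}|F|&\text{for }g=\omega\text{ or }\sqrt R\,\nabla\theta,\\
q|F|&\text{for }g=\partial_xu^1\text{ or }\sqrt R\,\partial_x\theta,\\
q^3|F|&\text{for }g=\partial_x|\partial_x,\partial_y+t\partial_x|^{-1}\partial_xu^2,\\
q\sigma|F|&\text{for }g=\partial_xu^2 .
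\end{cases}
\]
The four lines of \eqref{estimates} now follow from $\|F\|_\X\le2K\zeta$, with $C$ an absolute multiple of $K$. \qed

\section{Linear Estimates}\label{linear}

Here and in Section \ref{nonlinear} we use that $A(k)=\mu^{1/3}(\mu^2+k^2)^{-1/6}$ decreases in $|k|$ and, since $\mu<1$, satisfies
\begin{equation}\label{Abounds}
\mu^{1/3}\br{k}^{-1/3}\le A(k)\le\mu^{1/3}|k|^{-1/3}.
\end{equation}
Fix a characteristic. All time integrals and derivatives below are taken along it.

\begin{lemma}\label{propagator}
For $0\le\tau\le t$, we have $|S(t,\tau)|\le C(R)\exp\big(-\frac12\int_\tau^t\sigma^2\big)$.
\end{lemma}

\begin{proof}
Let $\beta=1/(2\sqrt R)<1$, let $(Z,Q)$ solve \eqref{ode} with $G=0$, and set
\begin{equation}\label{energy}
E\coloneqq|Z|^2+|Q|^2-2\beta s\re(Z\bar Q).
\end{equation}
Since $|s|\le1$, we have $(1-\beta)(|Z|^2+|Q|^2)\le E\le2(|Z|^2+|Q|^2)$. From \eqref{ode},
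\begin{align*}
\frac d{dt}\big(|Z|^2+|Q|^2\big)&=s\,\frac kr\big(|Z|^2-|Q|^2\big)-2r^2\big(\nu|Z|^2+\kappa|Q|^2\big),\\
\frac d{dt}\re(Z\bar Q)&=\sqrt R\,\frac kr\big(|Z|^2-|Q|^2\big)-(\nu+\kappa)r^2\re(Z\bar Q).
\end{align*}
The terms containing $|Z|^2-|Q|^2$ cancel in $\dot E$, leaving
\begin{equation}\label{Edot}
\dot E=-2\beta\dot s\re(Z\bar Q)-2r^2\big[\nu|Z|^2+\kappa|Q|^2-\beta s(\nu+\kappa)\re(Z\bar Q)\big].
\end{equation}
By \eqref{mu}, the bracket is at least $\mu(|Z|^2+|Q|^2)$. Also $|\dot s|=|k|^3/r^3\le k^2/r^2$. Thus
\[
\dot E\le\Big(\frac{\beta}{1-\beta}\,\frac{k^2}{r^2}-\mu r^2\Big)E=\Big(\frac1{1-\beta}\,\frac{k^2}{r^2}-\sigma^2\Big)E .
\]
Since $\int_\R k^2r^{-2}\,dt=\pi$, Gr\"onwall's inequality gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linprop}]
Along the characteristic,
\[
r^{-1/2}W=\br{k,\eta}^n\br{k}^{m+1/2}\br{c\lambda t}^J\big(1+A|\eta-kt|\big).
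\]
By \eqref{Abounds}, the logarithmic derivative of this weight is at most $cJ\lambda+A|k|\le(1+cJ)\lambda$. Between times $\tau$ and $t$ it therefore grows by a factor of at most $e^{(1+cJ)h}$, where $h=(t-\tau)\lambda$. On the other hand,
\[
\int_\tau^t\sigma^2\ge\mu\int_\tau^t(\eta-kt')^2\,dt'\ge\frac{\mu k^2(t-\tau)^3}{12}=\frac{h^3}{12}.
\]
The function $(1+cJ)h-h^3/48$ is bounded above for $h\ge0$, so half of the exponent in Lemma \ref{propagator} absorbs the growth of the weight. For $F=\mathcal S(F_{in},G)$, formula \eqref{duhamel} then gives $|WF|\le C(R,cJ)\,Y$, where
\[
Y(t)\coloneqq e^{-\frac14\int_0^t\sigma^2}|W(0)F_{in}|+\int_0^te^{-\frac14\int_\tau^t\sigma^2}|WG|(\tau)\,d\tau .
\]
This function solves $\dot Y+\frac14\sigma^2Y=|WG|$. Multiplying by $2Y$ and using $2Y|WG|\le\frac14\sigma^2Y^2+4\sigma^{-2}|WG|^2$, we find
\[
Y(t)^2+\frac14\int_0^t\sigma^2Y^2\le|W(0)F_{in}|^2+4\int_0^\infty\sigma^{-2}|WG|^2 .
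\]
Integrate over $(k,\eta)$. The shear $(k,\eta)\mapsto(k,\eta-kt)$ preserves measure, so this is the stated estimate. The same inequality gives $\sup_tY\in L^2_{k,\eta}$. Hence $WF$ is continuous in $L^2$, by dominated convergence and the strong continuity of the shear on $L^2$.
\end{proof}

\section{Nonlinear Estimates}\label{nonlinear}

Lemma \ref{bilinear} combines two independent facts, one about $\sigma$ and one about $W$. Implicit constants in this section depend only on $n$, $m$, and $J$.

\subsection{Pointwise Bound on the Nonlinearity}

\begin{lemma}\label{pointwise}
With $*$ denoting convolution in $(k,\xi)$,
\[
\sigma^{-1}|N(F,F')|\le2\mu^{-1/2}\big[(\sigma|F|)*|F'|+|F|*(\sigma|F'|)\big].
\]
\end{lemma}

\begin{proof}
Let $U'=(u',\sqrt R\,\theta')$, so that $|\widehat{U'}|=|F'|$. The symbol of $\nabla^\perp$ has length $r$, so \eqref{defN} and \eqref{biot} give
\begin{equation}\label{Nbound}
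|N(F,F')|\le|k|\,\big|\widehat{u^1U'}\big|+|\xi|\,\big|\widehat{u^2U'}\big|
\le|k|\,\big(|F|*|F'|\big)+r\,\Big(\big(\tfrac{|k|}r|F|\big)*|F'|\Big).
\end{equation}
For the last term, use $r\le\mu^{-1/2}\sigma$ and $|k|/r\le\sigma$. The product of these two inequalities is $|k|\le\mu^{-1/2}\sigma^2$. So if $(k,\xi)=(k_1,\xi_1)+(k_2,\xi_2)$, then
\[
|k|\le|k|^{1/2}\big(|k_1|^{1/2}+|k_2|^{1/2}\big)\le\mu^{-1/2}\sigma(k,\xi)\big(\sigma(k_1,\xi_1)+\sigma(k_2,\xi_2)\big),
\]
which bounds the other term.
\end{proof}

\subsection{The Convolution Inequality}

\begin{lemma}\label{algebra}
For every $t\ge0$, we have $\|W(f*g)\|_{L^2}\lesssim L^{1/2}\|Wf\|_{L^2}\|Wg\|_{L^2}$.
\end{lemma}

\begin{proof}
Both $|k,\xi+kt|$ and $c\lambda(k)t$ are subadditive in $(k,\xi)$. Hence $W/w$ is submultiplicative up to the factor $2^{n+J}$, and it suffices to prove the lemma with $w$ in place of $W$.

Let $(k,\xi)=(k_1,\xi_1)+(k_2,\xi_2)$. Let $k_-\le k_+$ be the numbers $|k_1|,|k_2|$ in increasing order, and define $\xi_-\le\xi_+$ from $|\xi_1|,|\xi_2|$ in the same way. Sorting the coordinates does not increase the product of the weights:
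\begin{equation}\label{sort}
w(k_+,\xi_+)\,w(k_-,\xi_-)\le w(k_1,\xi_1)\,w(k_2,\xi_2).
\end{equation}
Indeed, the right side equals either the left side or $w(k_+,\xi_-)w(k_-,\xi_+)$. With $A_\pm=A(k_\pm)$, we have
\begin{align*}
(k_+^2+\xi_-^2)(k_-^2+\xi_+^2)-(k_+^2+\xi_+^2)(k_-^2+\xi_-^2)&=(k_+^2-k_-^2)(\xi_+^2-\xi_-^2)\ge0,\\
(1+A_+\xi_-)(1+A_-\xi_+)-(1+A_+\xi_+)(1+A_-\xi_-)&=(A_--A_+)(\xi_+-\xi_-)\ge0,
\end{align*}
and \eqref{sort} follows. Next, let $\chi(k)=(\br{k}/|k|)^{1/3}\ge1$. By \eqref{Abounds} and $|k|\le2k_+$,
\[
\br{k}^{m+1/2}A(k)\le\chi(k)\,\mu^{1/3}\br{k}^{m+1/6}\lesssim\chi(k)\,\mu^{1/3}\br{k_+}^{m+1/6}\le\chi(k)\br{k_+}^{m+1/2}A_+ .
\]
Since also $|\xi|\le2\xi_+$, we get $w(k,\xi)\lesssim\chi(k)w(k_+,\xi_+)$. Together with \eqref{sort}, this gives
\begin{equation}\label{kernel}
\frac{w(k,\xi)}{w(k_1,\xi_1)\,w(k_2,\xi_2)}\lesssim\frac{\chi(k)}{w(k_-,\xi_-)}\le\frac{\chi(k)}{w(k_-,\xi_1)}+\frac{\chi(k)}{w(k_-,\xi_2)} .
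\end{equation}

We integrate first in the vertical frequency. For $l>0$ put $a=lA(l)$, so that $1/a\le\mu^{-1}\chi(l)^3$ by \eqref{Abounds}. Substituting $z=A(l)\xi$,
\[
\int_\R\frac{d\xi}{|l,\xi|\,(1+A(l)|\xi|)^2}=\int_\R\frac{dz}{|a,z|\,(1+|z|)^2}\lesssim\log\Big(e+\frac1a\Big)\lesssim L\,\chi(l)^{1/2}.
\]
In other words,
\begin{equation}\label{vertical}
\|1/w(l,\cdot)\|_{L^2_\xi}\lesssim L^{1/2}\phi(l),\qquad \phi(l)\coloneqq\br{l}^{-m-1/2}\chi(l)^{1/4}.
\end{equation}
Set $\tilde f(k)=\|(wf)(k,\cdot)\|_{L^2_\xi}$ and define $\tilde g$ likewise. Apply \eqref{kernel}, Minkowski's inequality in $k_1$, and then Young's inequality $L^1*L^2\subset L^2$ and Cauchy--Schwarz in $\xi$. By \eqref{vertical}, the result is
\[
\big\|\big(w\,(f*g)\big)(k,\cdot)\big\|_{L^2_\xi}\lesssim L^{1/2}\int_\R\chi(k)\phi(k_-)\,\tilde f(k_1)\,\tilde g(k_2)\,dk_1,\qquad k_2=k-k_1 .
\]

It remains to integrate in $k$. The functions $\chi$ and $\phi$ are even and decrease on $(0,\infty)$. So $\Phi=\chi\phi$ satisfies
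\[
\chi(k)\phi(k_-)\le\Phi\big(\min\{|k|,k_-\}\big)\le\Phi(k)+\Phi(k_1)+\Phi(k_2).
\]
Moreover $\Phi\in L^2(\R)$, because $\Phi(l)$ behaves like $|l|^{-5/12}$ at $0$ and like $|l|^{-m-1/2}$ at infinity. By the inequalities of Young and H\"older, each of $\Phi\cdot(\tilde f*\tilde g)$, $(\Phi\tilde f)*\tilde g$, and $\tilde f*(\Phi\tilde g)$ has $L^2$ norm at most $\|\Phi\|_{L^2}\|\tilde f\|_{L^2}\|\tilde g\|_{L^2}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bilinear}]
At each time, Lemmas \ref{pointwise} and \ref{algebra} give
\[
\|\sigma^{-1}WN(F,F')\|_{L^2}\lesssim\mu^{-1/2}L^{1/2}\big(\|\sigma WF\|_{L^2}\|WF'\|_{L^2}+\|WF\|_{L^2}\|\sigma WF'\|_{L^2}\big).
\]
Take the $L^2$ norm in $t$.
\end{proof}

\section{Discussion of the Constant}\label{discussion}

The obstruction to $C=2$ is already present in the linearized problem.

\begin{proposition}\label{constant}
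Fix $R,m,n,J$ as in Theorem \ref{main}, and let $\beta=1/(2\sqrt R)$. Suppose that the first line of \eqref{estimates} holds with $c=0$ and a constant $C$, for every $\nu=\kappa\in(0,1)$ and all data that are sufficiently small in terms of $\nu$. Then
\[
C\ge2\sqrt2\,e^{-1/3}(1-\beta)^{-1/12}>2 .
\]
\end{proposition}

Taking $c>0$ only increases the left side of \eqref{estimates}, whichever rate $\lambda$ is used. So the conclusion also applies to the norms of \cite{Arbon}.

\begin{proof}
Consider the characteristic $(k,\eta)=(1,0)$, on which $r=\br{t}$, $r_0=1$, and $s\to-1$. For $\nu=\kappa$ we have $\mu=(1-\beta)\nu$ and $S(t,0)=e^{-\nu(t+t^3/3)}S_0(t)$, where $S_0$ is the propagator without dissipation. It is real, and its determinant is $1$ because the matrix in \eqref{ode} is trace-free.

Let $E_1,E_2$ be the energies \eqref{energy} of the columns of $S_0$. They converge as $t\to\infty$, since $|\dot E_j|\lesssim_R\br{t}^{-3}E_j$ by \eqref{Edot}. Their product is at least the Gram determinant of the columns for the form $E$, which is $1-\beta^2s^2\ge1-\beta$. So one column $(Z,Q)$ has $\lim E\ge(1-\beta)^{1/2}$. Its polar angle tends to infinity, because
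\[
Z\dot Q-Q\dot Z=\br{t}^{-1}\big(\sqrt R\,(Z^2+Q^2)-sZQ\big)\ge\br{t}^{-1}\big(\sqrt R-\tfrac12\big)(Z^2+Q^2).
\]
Hence there are arbitrarily large times $T$ with $Z=-Q$. At these times
\[
(|Z|+|Q|)^2=\frac{2E}{1+\beta s}\ge2(1-\beta)^{-1/2}-o(1).
\]

Fix such a $T>1$ and let $\nu=T^{-3}$. Take real data in which only $\omega_{in}$ or only $\theta_{in}$ is nonzero, according to the chosen column, with Fourier support near $\pm(1,0)$. By Section \ref{outline}, the solution differs from the linear one by $O(\zeta^2)$ in $\X$. Divide the first line of \eqref{estimates} at time $T$ by $\br{T}^{1/2}\zeta$. Let the amplitude tend to zero, and then shrink the support to $\pm(1,0)$. This gives
\[
C\ge\big(1+A(1)T\big)\,e^{-\nu(T+T^3/3)}\,\big(|Z(T)|+|Q(T)|\big).
\]
As $T\to\infty$ we have $A(1)T\to(1-\beta)^{1/3}$, so
\[
C\ge\big(1+(1-\beta)^{1/3}\big)\,e^{-1/3}\sqrt2\,(1-\beta)^{-1/4}.
\]
Finally, $1+(1-\beta)^{1/3}\ge2(1-\beta)^{1/6}$, and $\sqrt2>e^{1/3}$ because $8>e^2$.
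\end{proof}

\section{Appendix}

We check the uniqueness claim of Theorem \ref{main}. By \eqref{vertical}, $1/w\in L^2(\R^2)$. Since $W\ge w$, every $F\in\X$ is bounded in $L^1$, and the fixed point belongs to our solution class.

Let $F,F'$ be two solutions on $[0,T]$ with the same data. Constants may now depend on $T$, on all the parameters, and on the $L^1$ bounds for $F$ and $F'$. Along a characteristic, $r$ changes by a factor of at most $1+T$ on $[0,T]$. Lemma \ref{propagator} therefore gives
\[
r(t)^{-1/2}\,|S(t,\tau)|\,r(\tau)^{3/2}\le C\,r(\tau)\,e^{-r(\tau)^2(t-\tau)/C}\le C(t-\tau)^{-1/2}.
\]
By \eqref{Nbound}, $r^{-1}N$ is a bounded bilinear map on $L^1$. By \eqref{duhamel}, the bounded function $D(t)=\|(F-F')(t)\|_{L^1}$ then satisfies
\[
D(t)\le C\int_0^t(t-\tau)^{-1/2}D(\tau)\,d\tau .
\]
This forces $D=0$ on successive intervals of length $(4C)^{-2}$, and so $F=F'$.

\end{document}
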